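# Projective unification in Fregean varieties, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Słomczyńska characterized the congruence permutable Fregean varieties that have projective unifiers. We give a short proof of her theorem and of its version for a single term, both in arbitrary signature. The main step adapts Boole's method of successive eliminations. For a term in $n$ variables, a fixed sequence of $n$ substitutions produces the projective unifier, and its correctness follows from one argument with three cases. The same argument removes the finite signature hypothesis from her description of unifiable terms.

## 1. The theorem and what is new

### Definitions

Let $\mathcal V$ be a variety with a constant $1$. Write $\Theta(a,b)$ for the congruence generated by $(a,b)$. The variety is *Fregean* if, in each of its algebras,

- every congruence is determined by its class of $1$, and
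- $\Theta(a,1)=\Theta(b,1)$ implies $a=b$ (*orderability*).

Each algebra is then partially ordered by putting $a\le b$ when $(b,1)\in\Theta(a,1)$.

Throughout, $\mathcal V$ is a congruence permutable Fregean variety, of arbitrary signature. Idziak, Słomczyńska and Wroński [3, Theorem 3.8 and Corollary 3.9] proved that $\mathcal V$ has a binary *equivalence term*, written $xy$ or $x\cdot y$. It satisfies $\Theta(a,b)=\Theta(ab,1)$, and it makes every member of $\mathcal V$ an equivalential algebra, that is, a $(\leftrightarrow,1)$-subreduct of a Heyting algebra. This term is needed to state the theorem. The only properties of it that we use are

$$
a1=1a=a,\qquad\qquad ab=1\iff a=b. \tag{E}
$$

Products associate to the left, so $xyy$ means $(xy)y$.

We identify terms in $x_1,\dots,x_n$ with elements of the free algebra $F_n$ of $\mathcal V$. A *unifier* of an equation $s=t$ is a homomorphism $\sigma\colon F_n\to F_m$ with $\sigma(s)=\sigma(t)$. It is *projective* if $m=n$ and $(\sigma(x_j),x_j)\in\Theta(s,t)$ for all $j$. The variety *has projective unifiers* if every unifiable equation has a projective unifier. A unifier of a term $t$ means a unifier of $t=1$.

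Every subdirectly irreducible (s.i.) algebra in $\mathcal V$ has a largest element different from $1$, denoted by $\ast$ (see Lemma 1). We say that an $n$-ary term **avoids $\ast$** if it maps $(S\setminus\{\ast\})^n$ into $S\setminus\{\ast\}$ for every s.i. $S\in\mathcal V$ with $|S|>2$.

### The results to be proved

The following are the main theorem of [6] and its version for a single term. Numbering refers to the arXiv version.

**Theorem A** (Słomczyńska [6, Theorem 4.6]). *The following are equivalent.*

1. *For every basic operation $f$, the variety $\mathcal V$ satisfies $f(x_1yy,\dots,x_kyy)\approx f(x_1,\dots,x_k)yy$.*
2. *For every s.i. $S\in\mathcal V$ with $|S|>2$, the set $S\setminus\{\ast\}$ is a subuniverse.*
3. *$\mathcal V$ has projective unifiers.*

**Theorem B** (Słomczyńska [6, Theorem 4.2]). *A term $t$ avoids $\ast$ if and only if $\mathcal V$ satisfies*

$$
t(x_1yy,\dots,x_nyy)\approx t(x_1,\dots,x_n)yy. \tag{I}
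$$

*If such a term is unifiable, then it has a projective unifier.*

### Previous work

Several special cases came earlier: Boolean algebras, Brouwerian semilattices, and Wroński's results on equivalential algebras and Gödel–Dummett algebras. See [6, Remark 4.8 and Corollary 4.9] for references. The only proof of the general theorems known to me is that of [6].

Its main work is the construction of a projective unifier. It starts from a given unifier and uses it to divide the completely meet-irreducible filters of $F_n$ into classes $W_C$, indexed by the subsets $C\subseteq\{1,\dots,n\}$. To a term $p$ it assigns the number of classes containing a filter modulo which $p$ becomes $\ast$. It then argues by induction on this number, within an auxiliary family of terms. Each step chooses a suitable $C$ and substitutes $x_jp$ for $x_j$ if $j\in C$, and $x_jpp$ otherwise. The resulting bound is $2^n$ steps. Ghilardi's construction for Heyting algebras [2] also uses substitutions indexed by subsets.

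### What is new

The singletons $C=\{1\},\dots,\{n\}$, each used once, always suffice. Given $t\in F_n$, put $t_0=t$. For $i=1,\dots,n$, define an endomorphism $\sigma_i$ of $F_n$ and a term $t_i$ by

$$
\sigma_i(x_j)=
\begin{cases}
x_j\,t_{i-1} & \text{if } j=i,\\
x_j\,t_{i-1}\,t_{i-1} & \text{if } j\ne i,
\end{cases}
\qquad\qquad t_i=\sigma_i(t_{i-1}).
$$

Let $\tau=\sigma_n\circ\dots\circ\sigma_1$, so that $\tau(t)=t_n$.

**Theorem C.** *Suppose that $t$ avoids $\ast$ and takes the value $1$ in every two-element algebra of $\mathcal V$. Then $\tau$ is a projective unifier of $t$.*

A unifiable term takes the value $1$ in every algebra, so Theorem C contains the difficult part of Theorems A and B. Its proof needs no initial unifier, classification of filters, decreasing measure or choice of substitutions. The identities of equivalential algebras are not used anywhere in this paper, beyond (E).

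The idea comes from Boole's method of successive eliminations [5, Chapter 2], used for Boolean unification in [1] and surveyed in [4]. In Boolean algebras $xpp=x$, and our recursion becomes Boole's elimination of $x_i$:

$$
t_i=t_{i-1}[x_i:=0]\ \vee\ t_{i-1}[x_i:=1].
$$

We show that enough of this formula survives on the pair $\{1,\ast\}$ in any s.i. algebra.

Section 2 reproves the few known facts that we need (compare [3, Lemma 2.1] and [6, Section 3]). Section 3 contains the new argument. Section 4 proves the remaining implications by shortened versions of the arguments in [6]. In particular, the element $aqqa$ and the equation $tyy=t$ used there come from that paper. No result of [6] is assumed.

## 2. Subdirectly irreducible algebras

In an s.i. algebra, $\mu$ denotes the monolith, that is, the least nontrivial congruence.

**Lemma 1.**

(a) *In an s.i. algebra $S\in\mathcal V$, the monolith has exactly one nontrivial class. This class is $\{1,\ast\}$, where $\ast$ is the largest element different from $1$.*

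(b) *If $a\ne b$ in $A\in\mathcal V$, then there is a homomorphism $h$ from $A$ onto an s.i. algebra with $\{h(a),h(b)\}=\{1,\ast\}$.*

*Proof.* (a) Let $(a,b)\in\mu$ with $a,b\neq1$. Both $\Theta(a,1)$ and $\Theta(b,1)$ contain $\mu$, and hence contain $(a,b)$. They are therefore equal, and $a=b$ by orderability. So each $\mu$-class has at most one element other than $1$. Since $\mu$ is nontrivial, it has exactly one nontrivial class, of the form $\{1,\ast\}$. For $a\ne1$ we have $(\ast,1)\in\mu\subseteq\Theta(a,1)$, so $a\le\ast$.

(b) Factor $A$ by a congruence maximal among those not containing $(a,b)$. The quotient is s.i., and the images of $a$ and $b$ are distinct and related by its monolith. Apply (a). ∎

Call an element of an s.i. algebra **ordinary** if it is neither $1$ nor $\ast$. An ordinary element is alone in its $\mu$-class. Ordinary elements exist exactly when the algebra has more than two elements.

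**Lemma 2.** *In an s.i. algebra $S\in\mathcal V$, the map $u\mapsto uq$*

- *is the identity if $q=1$;*
- *exchanges $1$ and $\ast$, and fixes everything else, if $q=\ast$;*
- *never takes the value $\ast$ if $q$ is ordinary.*

*In particular, $uqq=u$ for $q\in\{1,\ast\}$, and the term $xy$ avoids $\ast$.*

*Proof.* By (E), $u1=u$, $1\cdot\ast=\ast$ and $\ast\cdot\ast=1$. Also $u\cdot\ast\equiv u1=u\pmod\mu$, so $u\cdot\ast=u$ for ordinary $u$.

Let $q$ be ordinary and suppose that $uq=\ast$. Then (E), applied in $S/\mu$, gives $u\equiv q\pmod\mu$. Hence $u=q$ and $uq=1$, a contradiction. ∎

## 3. Elimination: proof of Theorem C

Let $t$ avoid $\ast$. Then every $t_i$ avoids $\ast$, because it is built by composition from $t$ and the product.

**Lemma 3.** *If $t_n$ takes the value $\ast$ in an s.i. algebra $S\in\mathcal V$, then $|S|=2$ and $t$ is constantly $\ast$ on $S$.*

*Proof.* To *flip* a coordinate of a tuple is to apply to it the transposition of $1$ and $\ast$. Write $\bar a^{(i)}$ for $\bar a\in S^n$ with its $i$-th coordinate flipped. We claim that

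$$
t_i(\bar a)=\ast\quad\Longrightarrow\quad t_{i-1}(\bar a)=t_{i-1}(\bar a^{(i)})=\ast. \tag{1}
$$

Put $q=t_{i-1}(\bar a)$. The hypothesis of (1) says that

$$
t_{i-1}(a_1qq,\ \dots,\ a_{i-1}qq,\ \ a_iq,\ \ a_{i+1}qq,\ \dots,\ a_nqq)=\ast. \tag{2}
$$

Consider the three cases of Lemma 2.

- If $q=1$, the tuple in (2) is $\bar a$. Then (2) says $q=\ast$, a contradiction.
- If $q$ is ordinary, then $|S|>2$ and no entry of the tuple is $\ast$. This is impossible, since $t_{i-1}$ avoids $\ast$.
- Hence $q=\ast$. The tuple is then $\bar a^{(i)}$, which proves (1).

Now let $t_n(\bar a)=\ast$. Applying (1) for $i=n,n-1,\dots,1$, we get $t(\bar b)=\ast$ for every $\bar b$ obtained from $\bar a$ by flipping any set of coordinates. One such $\bar b$ has no entry $\ast$. Since $t$ avoids $\ast$, this forces $S=\{1,\ast\}$. The tuples $\bar b$ then exhaust $S^n$. ∎

*Proof of Theorem C.* If $t_n\ne1$ in $F_n$, then $t_n$ takes the value $\ast$ in some s.i. algebra, by Lemma 1(b). By Lemma 3, this is a two-element algebra in which $t$ never takes the value $1$, contrary to the hypothesis. Hence $\tau(t)=t_n=1$.

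For projectivity, work in $F_n$ modulo $\Theta(t,1)$, where $t_0\equiv1$. If $t_{i-1}\equiv1$, then $\sigma_i(x_j)\equiv x_j$ for all $j$, by (E). Thus $\sigma_i(u)\equiv u$ for all $u\in F_n$, and in particular $t_i\equiv1$. By induction this holds for every $i$, so

$$
\tau(u)\equiv u \pmod{\Theta(t,1)}\qquad\text{for all }u\in F_n. \tag{3}
$$

Therefore $\tau$ is a projective unifier of $t$. ∎

## 4. Proofs of Theorems B and A

### Proof of Theorem B

The last assertion follows from Theorem C. It remains to prove the equivalence.

*Suppose that $t$ avoids $\ast$.* If (I) fails, Lemma 1(b) gives elements $\bar a,q$ of an s.i. algebra with

$$
\{\,t(a_1qq,\dots,a_nqq),\ \ t(\bar a)qq\,\}=\{1,\ast\}.
$$

The two values differ, so $q$ is ordinary by Lemma 2. By the same lemma, neither $t(\bar a)qq$ nor any $a_jqq$ equals $\ast$. As $t$ avoids $\ast$, neither displayed value is $\ast$, a contradiction.

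*Suppose that (I) holds.* Let $S$ be s.i. with $|S|>2$, and let $a_1,\dots,a_n\in S\setminus\{\ast\}$. It suffices to find an ordinary $q$ with $a_jqq=a_j$ for all $j$. Indeed, (I) and Lemma 2 then give $t(\bar a)=t(\bar a)qq\ne\ast$.

First, $a\le q$ implies $aqq=a$. Otherwise, take $h$ as in Lemma 1(b), with $\{h(a),h(aqq)\}=\{1,\ast\}$. The preimage of the monolith under $h$ contains $(a,1)$, and hence $(q,1)$. So $h(q)\in\{1,\ast\}$, which gives $h(aqq)=h(a)$, a contradiction.

Now choose an ordinary $q$ lying above as many of the $a_j$ as possible. Suppose that $a_jqq\neq a_j$ for some $j$, so that $a_j\not\le q$. Put $r=a_jqqa_j$. Then $r\ne1$ by (E), and $r\ne\ast$ because the product avoids $\ast$. The expression for $r$ reduces to $1$ when either $q$ or $a_j$ is replaced by $1$, so $q\le r$ and $a_j\le r$. Thus $r$ is ordinary and lies above more of $a_1,\dots,a_n$ than $q$ does, a contradiction. ∎

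### Proof of Theorem A

**1 ⇔ 2.** Apply Theorem B to each basic operation.

**2 ⇒ 3.** Under condition 2, every term avoids $\ast$. By (E), the equations $s=t$ and $st=1$ have the same unifiers and generate the same congruence. If they are unifiable, apply Theorem C to $st$.

**3 ⇒ 2.** Suppose that $S$ is s.i., $|S|>2$, and some operation takes the value $\ast$ at arguments different from $\ast$. Substitute the constant $1$ for the arguments equal to $1$. This gives a term $t(x_1,\dots,x_m)$, possibly with $m=0$, and ordinary elements $a_1,\dots,a_m$ with $t(\bar a)=\ast$.

Let $y$ be a new variable. The equation $tyy=t$ is unified by $y\mapsto1$, so it has a projective unifier $\pi$. Choose an ordinary $q$, and define $h\colon F_{m+1}\to S$ by $h(x_j)=a_j$ and $h(y)=q$. Then $h(t)=\ast$. On the other hand, $h(tyy)=(\ast\cdot q)q=qq=1$, because $\ast\cdot q\equiv q\pmod\mu$ and $q$ is ordinary.

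Hence $\Theta(tyy,t)\subseteq h^{-1}(\mu)$. Since $\pi$ is projective, $h(\pi(v))\equiv h(v)\pmod\mu$ for every variable $v$. Each $h(v)$ is ordinary, so $h\circ\pi=h$. But $h\circ\pi$ identifies $tyy$ with $t$, and $h$ does not. This is a contradiction. ∎

## 5. A by-product: unifiable terms in arbitrary signature

The equivalences below appear in [6, Proposition 4.10] under two further assumptions: the signature is finite, and all terms avoid $\ast$. That proof uses local finiteness and a separate induction. Lemma 3 gives the result without either assumption.

**Corollary.** *Let $t\in F_n$ avoid $\ast$, and let $c$ be the closed term $t_n(1,\dots,1)$. Then $\tau(t)=c$ in $F_n$, and the following are equivalent.*

(i) *$t$ has a projective unifier.*

(ii) *$t$ is unifiable.*

(iii) *$t$ takes the value $1$ in every two-element algebra of $\mathcal V$.*

(iv) *Every closed term $d$ with $(d,1)\in\Theta(t,1)$ equals $1$ in $F_n$.*

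*Proof.* If $t_n\ne c$, then by Lemma 1(b) the term $t_n$ takes both values $1$ and $\ast$ in some s.i. algebra. By Lemma 3, $t$ is constantly $\ast$ there, and hence so is its substitution instance $t_n$. This contradiction shows that $\tau(t)=t_n=c$.

The implications (i) ⇒ (ii) ⇒ (iii) are immediate, and (iii) ⇒ (i) is Theorem C. For (ii) ⇒ (iv), note that a unifier of $t$ preserves closed terms and has $\Theta(t,1)$ in its kernel.

Finally, assume (iv). The proof of (3) used no hypothesis on $t$, so $c=\tau(t)\equiv t\equiv1$ modulo $\Theta(t,1)$. By (iv), $c=1$. Thus $\tau$ is a unifier of $t$, and it is projective by (3). ∎
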